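\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,longtable}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\title{Nonexistence of Ten Strongly Regular Graphs\\
via Local Eigenvalues and a Quartic Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liao, Wang, Yu and Cai excluded ten parameter sets for strongly regular
graphs with least eigenvalue $-3$, using computer-generated semidefinite
certificates on as many as seven vertices. We prove their theorem by an
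argument that can be checked by hand. In seven cases, the spectrum of
the neighbourhood of a vertex has a gap, two eigenvalues must lie above
the gap, and the Cauchy--Schwarz inequality forbids two such eigenvalues.
In the cases $v=375,441,575$, we compute the norm of one explicit quartic
form and compare it with a count of quadrangles. The result is a single
linear inequality in three unknowns, which elementary bounds contradict.
\end{abstract}

\section{Introduction}
A graph on $v$ vertices is strongly regular with parameters
$(v,k,\lambda,\mu)$ if two vertices have $k$, $\lambda$ or $\mu$ common
neighbours according as they are equal, adjacent, or distinct and
nonadjacent. Koolen and Gebremichel~\cite[Table~1]{KG} listed the twelve
primitive parameter sets then open with least eigenvalue $-3$, $v>276$
and $\mu\notin\{6,9\}$. Liao and Yu~\cite{LY} excluded four of them by
semidefinite bounds for spherical codes. Liao, Wang, Yu and
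Cai~\cite{LWYC} then excluded the ten in Table~\ref{tab:par}, by combining
Gegenbauer positivity with induced-subgraph counts.

To our knowledge, theirs is the only earlier proof covering all ten. Four of
its cases use five-point certificates, and two use six-point certificates
whose multipliers have eighty or more digits. The other four use the
$1252$ graphs on at most seven vertices, with $111$ or $174$ inequalities
per case supplied in separate files. Three of these four also need an
analysis of the short vectors of a lattice. Our purpose is to give a
short, self-contained proof of the same theorem.

\begin{table}[htbp]
\centering\small
\caption{The parameter sets. The eigenvalue $r$ has multiplicity $d$,
and $\rho=(k+3)/v$.}
\label{tab:par}
\begin{tabular}{@{}rrrrrrcc@{}}
\toprule
$v$&$k$&$\lambda$&$\mu$&$r$&$d$&$\rho$&Section\\
\midrule
351&140&73&44&32&26&$11/27$&\ref{sec:seven}\\
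375&102&45&21&27&34&$7/25$&\ref{sec:three}\\
405&132&63&33&33&30&$1/3$&\ref{sec:seven}\\
441&88&35&13&25&44&$13/63$&\ref{sec:three}\\
476&133&60&28&35&34&$2/7$&\ref{sec:seven}\\
540&147&66&30&39&35&$5/18$&\ref{sec:seven}\\
550&162&75&36&42&33&$3/10$&\ref{sec:seven}\\
575&112&45&16&32&46&$1/5$&\ref{sec:three}\\
703&182&81&35&49&37&$5/19$&\ref{sec:seven}\\
1344&221&88&26&65&56&$1/6$&\ref{sec:seven}\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[{\cite[Theorem~1.1]{LWYC}}]\label{thm:main}
None of the rows of Table~\ref{tab:par} is the parameter set of a
strongly regular graph.
\end{theorem}

The kernels in~\cite{LWYC} fix up to five reference vertices and take
norms of sums over one further vertex. We fix a single vertex and work in
an eigenbasis of its neighbourhood. This makes sums over \emph{pairs} of
further vertices easy to handle, since most of their inner products are
polynomials summed over the eigenvalues.

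Several ingredients have precedents. The relation between the spectra of
the two subconstituents is due to Cameron, Goethals and Seidel~\cite{CGS}.
Proposition~\ref{prop:gap} is an inequality of the kind given by the
Terwilliger polynomial; see Gavrilyuk and Koolen~\cite{GK}. Bondarenko,
Prymak and Radchenko~\cite{BPR} summed harmonics of degree four over
edges, and tensors indexed by pairs occur at the second level of the
Lasserre hierarchy~\cite{LMM}. From~\cite[Section~4]{LWYC} we take the
idea of using integrality to control induced copies of $K_{2,3}$. The
little that we need of it is proved in Lemma~\ref{lem:closure}. No result
of these papers is assumed.

Section~\ref{sec:local} proves two restrictions on the local spectrum,
and Section~\ref{sec:seven} deduces seven cases from them.
Section~\ref{sec:three} treats the other three. Intermediate values for
that section are listed in Appendix~\ref{app}.

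\section{Local eigenvalues and cubic moments}\label{sec:local}

\subsection{Vertex vectors and one reference vertex}
Let $\Gamma$ be a graph with vertex set $V$, adjacency matrix $A$ and
parameters in Table~\ref{tab:par}. Then $r=\lambda-\mu+3$ and
$k=3r+\mu$. Put
\[
 c=r+3,\qquad \nu=3-\rho,\qquad \sigma=1-2\rho>0,\qquad
 B=A+3I,\qquad K=B-\rho J .
\]
Strong regularity gives $B^2=cB+\mu J$, and $K/c$ is the orthogonal
projector onto the $r$-eigenspace. So $K$ is the Gram matrix of vectors
$u_y\in\R^d$, $y\in V$, with
\[
 \|u_y\|^2=\nu,\qquad \sum_yu_y=0,\qquad
 \sum_{y\sim x}u_y=ru_x,\qquad \sum_yu_yu_y^T=cI .
\]

Fix a vertex $x$. Let $V_1$ be its set of neighbours, let
$V_2=V\setminus(V_1\cup\{x\})$, and put $k_\alpha=|V_\alpha|$. Greek
subscripts $\alpha,\beta,\gamma,\delta$ range over $\{1,2\}$. For
$y\in V_\alpha$ we have $K_{xy}=\ep_\alpha$, where $\ep_1=1-\rho$ and
$\ep_2=-\rho$. Let $w_y$ be the projection of $u_y$ onto $E=u_x^\perp$, a
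space of dimension $n=d-1$. Then $\sum_{y\in V_\alpha}w_y=0$, and for
$y\in V_\alpha$, $z\in V_\beta$,
\[
 G_{yz}:=\ip{w_y}{w_z}=B_{yz}-t_{\alpha\beta},\qquad
 t_{\alpha\beta}=\rho+\ep_\alpha\ep_\beta/\nu .
\]
The matrix $B$ has diagonal $3$ and its other entries are $0$ or $1$.
Hence, with $t=t_{\alpha\beta}$,
\begin{align}
 (G_{yz})^2&=6I_{yz}+(1-2t)G_{yz}+t(1-t),\label{eq:sq}\\
 (G_{yz})^3&=(24-18t)I_{yz}+(1-3t+3t^2)G_{yz}+t(1-t)(1-2t).\label{eq:cube}
\end{align}

The positive semidefinite operators
$X_\alpha=\sum_{y\in V_\alpha}w_yw_y^T$ on $E$ have sum $cI$. The
eigenvalues $\theta_1\ge\dots\ge\theta_n$ of $X_1$ therefore lie in
$[0,c]$. We call them the \emph{local eigenvalues}, and we use
coordinates in a corresponding orthonormal eigenbasis. A polynomial
$\phi(\theta)$ acts on $E$ as $\phi(X_1)$, and we write
\[
 [\phi]=\sum_{i=1}^n\phi(\theta_i),\qquad m_1=\theta,\qquad m_2=c-\theta .
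\]
Thus $m_\alpha$ acts as $X_\alpha$. The restriction of $G$ to $V_1$ has
zero row sums, so $t_{11}=(\lambda+3)/k$. It has the same nonzero
eigenvalues as $X_1$, so
\begin{equation}\label{eq:traces}
 [\theta]=3k-\lambda-3,\qquad [\theta^2]=k(\lambda+9)-(\lambda+3)^2 .
\end{equation}

\subsection{The cubic moments}
Define $T_\alpha=\sum_{y\in V_\alpha}w_y^{\otimes3}$, with coordinates
$T_{\alpha,ijl}$, and write
$T_\alpha(a,a)=\sum_{y\in V_\alpha}\ip{w_y}{a}^2w_y$. Put
\[
 g_{\alpha\beta}=6I_{\alpha\beta}+(1-2t_{\alpha\beta})m_\beta,\qquad
 e_{\alpha\beta}=m_\alpha g_{\alpha\beta} .
\]
Then $e=(e_{\alpha\beta})$ is a symmetric $2\times2$ matrix of
polynomials in $\theta$ of degree at most two.

\begin{lemma}\label{lem:cubic}
Let $y\in V_\alpha$, and let $\phi$ have degree at most one. Then
\begin{gather}
 T_\beta(w_y,w_y)=g_{\alpha\beta}w_y,\qquad
 \sum_{j,l}T_{\alpha,ijl}T_{\beta,i'jl}=I_{ii'}\,e_{\alpha\beta}(\theta_i),
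 \label{eq:TT}\\
 \ip{\phi w_y}{w_y}=[\phi m_\alpha]/k_\alpha,\qquad
 \sum_i\phi(\theta_i)T_{\alpha,iil}=0.\label{eq:diag}
\end{gather}
\end{lemma}
\begin{proof}
Multiply \eqref{eq:sq} by $w_z$ and sum over $z\in V_\beta$ to get the
first identity. Multiply that by $w_y^T$ and sum over $y\in V_\alpha$ to
get the second. By \eqref{eq:sq}, the number
$\ip{X_1w_y}{w_y}=\sum_{z\in V_1}(G_{yz})^2$ depends only on $\alpha$. So
does $\|w_y\|^2$. Hence $\ip{\phi w_y}{w_y}$ equals its mean over
$V_\alpha$, which is the third identity. The fourth follows from the
third and $\sum_{y\in V_\alpha}w_y=0$.
\end{proof}

\subsection{Two restrictions on the local spectrum}
\begin{proposition}\label{prop:gap}
Put $D=\frac32\bigl(\frac{c-30}{\sigma}+c-54\bigr)$. If $D\ge0$, no local
eigenvalue satisfies $12<\theta<c-6$.
\end{proposition}
\begin{proof}
By \eqref{eq:TT}, each $e(\theta_i)$ is a Gram matrix, so its determinant
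is nonnegative. Since
$1-2t_{\alpha\beta}=\sigma-2\ep_\alpha\ep_\beta/\nu$,
\[
 g_{11}g_{22}-g_{12}g_{21}
 =\frac{2\sigma}{\nu}\bigl(\theta^2-(c+6)\theta\bigr)
 +36+6c\Bigl(\sigma-\frac{2\rho^2}{\nu}\Bigr).
\]
Multiplying by $m_1m_2$ and rearranging gives
\[
 \det e=\frac{2\sigma}{\nu}\,\theta(c-\theta)
 \bigl((\theta-12)(\theta-c+6)-D\bigr),
\]
which is negative for $12<\theta<c-6$.
\end{proof}

\begin{proposition}\label{prop:two}
Put $\omega=\max(0,k-2\lambda-6)$. If $\theta_2>0$, then
\[
 \Bigl(\frac{2\theta_1\theta_2}{\theta_1+\theta_2}\Bigr)^2
 \le6k+\omega\theta_1 .
\]
\end{proposition}
\begin{proof}
Let $\zeta=(\theta_1^{-1/2},\sqrt{-1}\,\theta_2^{-1/2},0,\dots,0)^T$, and
put $f_y=(\zeta^Tw_y)^2$ for $y\in V_1$. Then $\sum f_y=0$ and
$\sum|f_y|=2$, so $\|f\|^2\ge4/k$. Let $M=\sum\bar f_yw_yw_y^T$. By
\eqref{eq:sq}, its Frobenius norm satisfies
\[
 \|M\|^2=6\|f\|^2+(1-2t_{11})\sum_{y,z\in V_1}\bar f_yG_{yz}f_z
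 \le\Bigl(6+\frac{\omega\theta_1}{k}\Bigr)\|f\|^2 .
\]
Also $\|f\|^2=\zeta^TM\zeta\le(\theta_1^{-1}+\theta_2^{-1})\|M\|$.
Therefore
$4/k\le\|f\|^2\le(\theta_1^{-1}+\theta_2^{-1})^2(6+\omega\theta_1/k)$.
\end{proof}

\section{Seven contradictions from the local spectrum}\label{sec:seven}
Put $m=c-6$. Table~\ref{tab:seven} lists the numbers needed; the column
$[\theta(\theta-12)]$ comes from \eqref{eq:traces}.

\begin{table}[htbp]
\centering\small
\caption{Data for the seven cases.}
\label{tab:seven}
\begin{tabular}{@{}rrrrrrrr@{}}
\toprule
$v$&$c$&$D$&$[\theta(\theta-12)]$&$c(c-12)$&$\omega$&$m(m-\omega)$&$6k$\\
\midrule
351&35&12&1576&805&0&841&840\\
405&36&0&1188&864&0&900&792\\
476&38&4&1176&988&7&800&798\\
540&42&$45/2$&1800&1260&9&972&882\\
550&45&$171/4$&2628&1485&6&1287&972\\
703&52&$200/3$&3780&2080&14&1472&1092\\
1344&68&$213/2$&6292&3808&39&1426&1326\\
\bottomrule
\end{tabular}
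\end{table}

\begin{proposition}\label{prop:seven}
Theorem~\ref{thm:main} holds for $v=351,405,476,540,550,703,1344$.
\end{proposition}
\begin{proof}
A local eigenvalue contributes at most $c(c-12)$ to
$[\theta(\theta-12)]$, and its contribution is positive only if it
exceeds $12$. The table therefore shows that $\theta_2>12$.
Proposition~\ref{prop:gap} gives $\theta_2\ge m$. Write
$\theta_1=m+\xi$, where $0\le\xi\le6$. Then
\[
 \frac{2\theta_1\theta_2}{\theta_1+\theta_2}
 \ge m+\frac{m\xi}{2m+\xi}\ge m+\frac\xi3 .
\]
In every row $\omega\le2m/3$, so Proposition~\ref{prop:two} gives
$m^2+\omega\xi\le6k+\omega(m+\xi)$. Thus $m(m-\omega)\le6k$, contrary to
the last two columns.
\end{proof}

\section{Adding a quartic form for the three remaining cases}\label{sec:three}
From now on $v\in\{375,441,575\}$. We prove two inequalities at the
vertex $x$, add them, and average over $x$. Put
\[
 s=\theta-\rho c,\qquad s_i=\theta_i-\rho c,\qquad
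 h=\rho(1-\rho),\qquad \kappa=6+\sigma c .
\]

\subsection{Contractions of the cubic moments}
For polynomials $\phi,\psi$ of degree at most one, define
\[
 \{\phi,\psi\}_{\alpha\beta}
 =\sum_{y\in V_\alpha,\,z\in V_\beta}G_{yz}\ip{\phi w_y}{w_z}\ip{\psi w_y}{w_z}
 =\sum_{i,j,l}\phi(\theta_i)\psi(\theta_j)T_{\alpha,ijl}T_{\beta,ijl}.
\]
This is symmetric and bilinear in $\phi,\psi$, and
$\{\phi,1\}_{\alpha\beta}=[\phi e_{\alpha\beta}]$ by \eqref{eq:TT}. So
the only new quantities are the $\{s,s\}_{\alpha\beta}$. Define also
\[
 \Delta_{\alpha\beta\gamma\delta}
 =\sum_{(y_1,\dots,y_4)\in V_\alpha\times V_\beta\times V_\gamma\times V_\delta}
 \ \prod_{i<j}G_{y_iy_j}.
\]

A subscript may be replaced by a \emph{weight} $f\in\R^2$, with the
linear convention $T_f=f_1T_1+f_2T_2$, and likewise for the other symbols.
We use the weights $o=(1,1)$ and $\ep=(\ep_1,\ep_2)$, for which
\begin{equation}\label{eq:basis}
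 (1,0)=\ep+\rho o,\qquad(0,1)=(1-\rho)o-\ep .
\end{equation}
For $0\le j\le4$, let $\Delta^{(j)}$ denote $\Delta$ with $j$ subscripts
$\ep$ and $4-j$ subscripts $o$. Then
\begin{equation}\label{eq:1122}
 \Delta_{1122}=\Delta^{(4)}-2\sigma\Delta^{(3)}+(\sigma^2-2h)\Delta^{(2)}
 +2\sigma h\Delta^{(1)}+h^2\Delta^{(0)} .
\end{equation}

\subsection{Quadrangles and their extensions}
\begin{lemma}\label{lem:closure}
Put $t=t_{12}$ and $b_\alpha=1-t_{\alpha\alpha}$. Then
\[
 R:=(b_1\mu-2c+6)\mu k_2-[m_1^2m_2]-W\ge0,
\]
where
\begin{align*}
 W={}&\Delta_{1122}-b_1\{m_1,m_1\}_{22}-b_2\{m_2,m_2\}_{11}+4t\{m_1,m_2\}_{12}\\
 &+(b_1b_2+2t^2)[m_1^2m_2^2]
 -2t^2\bigl(b_2k_2[m_1^2m_2]+b_1k_1[m_1m_2^2]\bigr)+b_1b_2t^4k_1^2k_2^2 .
\end{align*}
\end{lemma}
\begin{proof}
Let $x,y,z,y'$ be an induced quadrangle, in this cyclic order. We claim
that at most one further vertex is adjacent to both $y,y'$ and to neither
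of $x,z$. Suppose $z',z''$ are two such vertices. Let $f$ be the column
equal to $1$ on $x,z,z',z''$, to $-1$ on $y,y'$, and to $0$ elsewhere.
Its sum is $2$, and $f^TBf\le18-16+2=4$. The column $F=Bf$ is integral, so
\[
 0\le\sum_iF_i(F_i-1)=c\,f^TBf+4\mu-2(k+3)\le2(\mu-r+3).
\]
The last number is negative in all three cases, which proves the claim.

Let $\bar A=J-B+2I$ be the adjacency matrix of the complement. In the
sums below, $y,y'\in V_1$ and $z,z'\in V_2$. The claim gives
\[
 N:=\sum\bar A_{yy'}B_{yz}B_{y'z}\ \ge\
 N':=\sum\bar A_{yy'}\bar A_{zz'}B_{yz}B_{y'z}B_{yz'}B_{y'z'} .
\]
We show that $R=N-N'$. Since $\bar A_{yy'}=b_1-G_{yy'}+2I_{yy'}$ and
$\sum_yB_{yz}w_y=X_1w_z$,
\[
 N=(b_1\mu+2)\mu k_2-[m_1^2m_2].
\]
For each of the $\mu k_2$ edges $yz$ between $V_1$ and $V_2$,
\[
 \sum_{z'}(1-B_{zz'})B_{yz'}+\sum_{y'}(1-B_{yy'})B_{y'z}
 =(k-\lambda-1)+\mu-(B^2)_{yz}=c-4 .
\]
The terms $2I$ in $\bar A$ therefore contribute $(2c-4)\mu k_2$ to $N'$.
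The rest of $N'$ is
\[
 \sum(b_1-G_{yy'})(b_2-G_{zz'})(t+G_{yz})(t+G_{y'z})(t+G_{yz'})(t+G_{y'z'}).
\]
Expand this product. Each monomial in $G$ corresponds to a subgraph of
the complete graph on four vertices, and its sum vanishes if that
subgraph has a vertex of degree one. There remain the complete graph, six
subgraphs with five edges, three quadrangles, four triangles and the
empty graph. They give the terms of $W$ in the order displayed.
\end{proof}

\subsection{The quartic form and its norm}
Identify quartic forms on $E$ with symmetric $4$-tensors, with the usual
inner product of tensors. Choose real numbers $p,q,\eta$ and polynomials
$\ell_1,\ell_2$ of degree at most one. Put
$C_{\alpha\beta}=\ep_\alpha\ep_\beta+\frac p2(\ep_\alpha+\ep_\beta)+q$,
and let $P=H+L+\eta Q$, where
\begin{gather*}
 H(a)=\sum_{\alpha,\beta}C_{\alpha\beta}\ip{T_\alpha(a,a)}{T_\beta(a,a)},\\
 L(a)=\sum_\alpha\sum_{y\in V_\alpha}\ip{w_y}{a}^3\ip{\ell_\alpha w_y}{a},
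 \qquad Q(a)=\ip{sa}{a}^2 .
\end{gather*}

\begin{lemma}\label{lem:norm}
The inner products of these forms are
\begin{align*}
 \|H\|^2&=\tfrac13[\tr(CeCe)]+\tfrac23\bigl(\Delta^{(4)}+2p\Delta^{(3)}
   +(p^2+2q)\Delta^{(2)}+2pq\Delta^{(1)}+q^2\Delta^{(0)}\bigr),\\
 \ip HL&=\sum_{\alpha,\beta,\gamma}C_{\beta\gamma}
   \{\ell_\alpha,g_{\alpha\gamma}\}_{\alpha\beta},\\
 4\|L\|^2&=\sum_\alpha\Bigl((24-18t_{\alpha\alpha})[\ell_\alpha^2m_\alpha]
   +\frac{18}{k_\alpha}[\ell_\alpha m_\alpha]^2\Bigr)
   +[(\ell_1m_1+\ell_2m_2)^2]\\
 &\qquad+3\sum_{\alpha,\beta}(1-2t_{\alpha\beta})
   \{\ell_\alpha,\ell_\beta\}_{\alpha\beta},\\
 \ip Q{H+L}&=\tfrac23\sum_{\alpha,\beta}C_{\alpha\beta}\{s,s\}_{\alpha\beta}
   +\sum_\alpha\frac{[sm_\alpha][s\ell_\alpha m_\alpha]}{k_\alpha},
 \qquad \|Q\|^2=\tfrac13[s^2]^2+\tfrac23[s^4].
\end{align*}
Moreover,
\begin{equation}\label{eq:harm}
 \|P\|^2\ge\Theta:=\frac{6[\tau^2]}{n+4}-\frac{3[\tau]^2}{(n+2)(n+4)},
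\end{equation}
where $\tau$ is the quadratic polynomial
\[
 \tau=\tfrac23\tr(Ce)+\tfrac12\sum_\alpha m_\alpha
 \Bigl((3-t_{\alpha\alpha})\ell_\alpha+\frac{[\ell_\alpha m_\alpha]}{k_\alpha}\Bigr)
 +\tfrac\eta3\bigl([s]\,s+2s^2\bigr).
\]
\end{lemma}
\begin{proof}
The tensor of $H$ is the mean of
$\sum_{\alpha,\beta,l}C_{\alpha\beta}T_{\alpha,ijl}T_{\beta,i'j'l}$ over
the three pairings of the indices $i,j,i',j'$. Two equal pairings have
inner product $[\tr(CeCe)]$, by \eqref{eq:TT}. Two different pairings
have inner product
$\sum C_{\alpha\beta}C_{\gamma\delta}\Delta_{\alpha\beta\gamma\delta}$.
This gives $\|H\|^2$. The same splitting gives $\|Q\|^2$ and $\ip QH$; in
the latter, equal pairings contribute zero by \eqref{eq:diag}.

The inner product of a symmetric tensor with $L$ is the sum of its values
at $(\ell_\alpha w_y,w_y,w_y,w_y)$. Now \eqref{eq:TT} gives $\ip HL$, and
\eqref{eq:diag} gives $\ip QL$. Also
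\[
 4\|L\|^2=\sum_{\alpha,\beta}\ \sum_{y\in V_\alpha,\,z\in V_\beta}
 \Bigl((G_{yz})^3\ip{\ell_\alpha w_y}{\ell_\beta w_z}
 +3(G_{yz})^2\ip{\ell_\alpha w_y}{w_z}\ip{\ell_\beta w_y}{w_z}\Bigr).
\]
Substitute \eqref{eq:sq} and \eqref{eq:cube}. The coefficient of
$[\ell_\alpha\ell_\beta m_\alpha m_\beta]$ is $(1-3t+3t^2)+3t(1-t)=1$, and
the stated formula follows.

Contracting two indices of $P$ gives the operator $\tau$, by
Lemma~\ref{lem:cubic}. For a symmetric operator $M$, the same contraction
of the form $P_0(a)=\|a\|^2\ip{Ma}a$ gives $((n+4)M+(\tr M)I)/6$. This
equals $\tau$ when $M=(6\tau-3[\tau]/(n+2))/(n+4)$. For that $M$, the form
$P-P_0$ is orthogonal to $P_0$, so
$\|P\|^2\ge\|P_0\|^2=\tr(M\tau)=\Theta$.
\end{proof}

The two lemmas give, at every vertex $x$,
\begin{equation}\label{eq:Phi}
 \boxed{\ \Phi:=\|P\|^2-\Theta+\tfrac23R\ \ge\ 0.\ }
\end{equation}
By \eqref{eq:1122}, the term $\Delta^{(4)}$ cancels from $\Phi$.

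\subsection{Averaging over the reference vertex}
Extend the weights to all of $V$ by $o(y)=1$ and $\ep(y)=K_{xy}$. Put
$\hat X=\sum_{y\in V}K_{xy}u_yu_y^T$. For weights taken from $\{o,\ep\}$,
define the unprojected sums
\[
 \hat Z_{ff'}=\sum_{y,z\in V}f(y)f'(z)K_{yz}\ip{\hat Xu_y}{u_z}^2,\qquad
 \hat\Delta_{f_1f_2f_3f_4}=\sum_{y_1,\dots,y_4\in V}\ \prod_if_i(y_i)\prod_{i<j}K_{y_iy_j},
\]
and define $\hat\Delta^{(j)}$ as before. Set
\[
 \chi_o=s,\quad \chi_\ep=\sigma s+hc,\qquad
 \kappa_o=\kappa,\quad \kappa_\ep=\sigma\kappa+hc+6\nu,\qquad
 \pi_j=\kappa^j+[s^j].
\]
The sign $\doteq$ means that both sides have the same mean over $x\in V$.

\begin{lemma}\label{lem:avg}
At each vertex,
\begin{align}
 \hat Z_{ff'}&=\{s,s\}_{ff'}+\frac1\nu
 \Bigl([(s^2+2\kappa s)\chi_f\chi_{f'}]+\kappa^2\kappa_f\kappa_{f'}\Bigr),
 \label{eq:Zhat}\\
 \hat\Delta_{f_1f_2f_3f_4}&=\Delta_{f_1f_2f_3f_4}
 +\frac1\nu\sum_{i<j}\{\chi_{f_i},\chi_{f_j}\}_{f_{i'}f_{j'}}\notag\\
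 &\quad+\frac1{\nu^2}\Bigl(3\Bigl[\prod_i\chi_{f_i}\Bigr]
 +\sum_i\kappa_{f_i}\Bigl[\prod_{j\ne i}\chi_{f_j}\Bigr]+\prod_i\kappa_{f_i}\Bigr),
 \label{eq:Dhat}
\end{align}
where $\{i,j,i',j'\}=\{1,2,3,4\}$. On average,
\begin{equation}\label{eq:avg}
\begin{gathered}
 \hat Z_{oo}\doteq c\pi_3,\qquad \hat Z_{o\ep}\doteq\pi_4,\qquad
 \hat\Delta^{(0)}\doteq v\pi_3,\qquad \hat\Delta^{(1)}\doteq0,\\
 \hat\Delta^{(2)}\doteq c(6\kappa^2\nu+\sigma\pi_3+hc^2\kappa\nu),\qquad
 \hat\Delta^{(3)}\doteq\hat Z_{\ep\ep}.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
The entries of $K$ satisfy
\begin{equation}\label{eq:Ksq}
 (K_{yz})^2=6I_{yz}+\sigma K_{yz}+h .
\end{equation}
Hence $\sum_y(K_{xy})^2u_y=\kappa u_x$, $\sum_y(K_{xy})^3=\kappa\nu$ and
$\sum_y(K_{xy})^4=\kappa_\ep\nu$. Adjoin $u_x/\sqrt\nu$ to the basis of
$E$, with index $0$. The tensor $\hat T_f=\sum_{y\in V}f(y)u_y^{\otimes3}$
restricts to $T_f$ on $E$, and for $i,j\ge1$,
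\[
 \hat T_{f,0ij}=I_{ij}\chi_f(\theta_i)/\sqrt\nu,\qquad
 \hat T_{f,00i}=0,\qquad \hat T_{f,000}=\kappa_f/\sqrt\nu .
\]
In particular $\hat X$ is diagonal, with entries
$s_0:=\kappa,s_1,\dots,s_n$, and $\pi_j=\tr\hat X^j$.

Now $\hat Z_{ff'}=\sum_{i,j,l\ge0}s_is_j\hat T_{f,ijl}\hat T_{f',ijl}$,
and separating the index $0$ gives \eqref{eq:Zhat}. The sum $\hat\Delta$
is a contraction of four tensors $\hat T_{f_i}$, placed at the vertices
of a tetrahedron with one index on each edge. In a nonzero term, no
vertex meets exactly two edges of index $0$. Those edges therefore form
the empty set, a single edge, a perfect matching, a star with three
edges, or the whole tetrahedron. These are the five terms of
\eqref{eq:Dhat}.

For \eqref{eq:avg}, note that
$\ip{\hat Xu_y}{u_z}=\sum_{y'}K_{xy'}K_{yy'}K_{zy'}$ is symmetric in
$x,y,z$, and that $\hat\Delta^{(0)}=\sum_x\pi_3$. The identities
$\sum_xK_{xy}=0$ and $\sum_xK_{xy}K_{xz}=cK_{yz}$ give the means of
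$\hat\Delta^{(1)}$ and $\hat Z_{oo}$. Interchanging $x$ and $z$ turns
$\sum_x\hat Z_{o\ep}$ into $\sum_x\pi_4$. Summing $\hat\Delta^{(2)}$ over
$x$ gives $c$ times the sum $\hat\Delta^{(0)}$ with the factor
$K_{y_1y_2}$ squared. The three terms of \eqref{eq:Ksq} contribute
$6v\kappa^2\nu$, $\sigma\hat\Delta^{(0)}$ and $hc^2v\kappa\nu$ to that
sum. Finally, $\sum_x\hat\Delta^{(3)}$ and $\sum_x\hat Z_{\ep\ep}$ are
both the sum over $V^5$ of the product of the entries of $K$ at nine of
the ten pairs.
\end{proof}

\subsection{The three contradictions}
Let $S_3$, $S_4$ and $Z$ be the means over $x$ of $[s^3]$, $[s^4]$ and
$\{s,s\}_{\ep\ep}$. The numbers $[1],[s],[s^2]$ are fixed by
\eqref{eq:traces}. Lemma~\ref{lem:avg} expresses the means of
$\{s,s\}_{oo}$ and $\{s,s\}_{o\ep}$, and then those of
$\Delta^{(0)},\dots,\Delta^{(3)}$, as affine functions of $S_3,S_4,Z$.
Every polynomial inside a bracket $[\,\cdot\,]$ in $\Phi$ has degree at
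most four. Whenever two brackets are multiplied, one has degree at most
two and is therefore independent of $x$. By \eqref{eq:basis}, the mean
$\bar\Phi$ is thus an explicit affine function of $S_3,S_4,Z$.

We choose the coefficients of $P$ as follows. The last three columns
come from \eqref{eq:traces}.
\[
\begin{array}{r|ccccc|ccc}
 v&p&q&\ell_1&\ell_2&\eta&n&[s]&[s^2]\\\hline
 375&-1.6&-0.1&6-1.2s&2.5+2s&0.61&33&-96/5&29952/25\\
 441&-1.15&-0.11&9-1.1s&2+1.3s&0.375&43&-202/9&101404/81\\
 575&-1.15&-0.11&9-1.1s&2+1.3s&0.375&45&-27&1917
\end{array}
\]
Substitution, itemized in Appendix~\ref{app}, gives
\begin{equation}\label{eq:final}
 \bar\Phi\approx\begin{cases}
 -8340+8.462\,S_3-0.6522\,S_4+0.0035\,Z,&v=375,\\
 -27275+1.550\,S_3-0.0352\,S_4+0.0001\,Z,&v=441,\\
 -193741+2.566\,S_3-0.0119\,S_4+0.0371\,Z,&v=575.
 \end{cases}
\end{equation}
Each coefficient is a rational number, printed to within one unit of its
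last digit.

\begin{proposition}\label{prop:three}
Theorem~\ref{thm:main} holds for $v=375,441,575$.
\end{proposition}
\begin{proof}
In all three cases $|s_i|\le(1-\rho)c\le28$ and $[s^2]\le1917$, so
$|S_3|<6\cdot10^4$ and $0\le S_4<1.6\cdot10^6$. The three values of
$[e_{\ep\ep}]=\|T_\ep\|^2$ are less than $691$, $970$ and $1194$, so
$|Z|\le28^2[e_{\ep\ep}]<10^6$. The two sides of \eqref{eq:final}
therefore differ by less than $400$.

For $v=375$, we have $0\le[(s^2-6.5s-40)^2]=[s^4]-13[s^3]-2411.52$. Hence
$8.462\,S_3\le\frac{8.462}{13}S_4\le0.6522\,S_4$, and
\[
 \bar\Phi<-8340+3500+400<0 .
\]
For $v=441$, every real $s$ satisfies $1.550s^3-0.0352s^4\le17.1s^2$, and
$[s^2]<1252$. Hence
\[
 \bar\Phi<-27275+17.1\cdot1252+100+400<0 .
\]
For $v=575$, we have $2.566s^3\le72s^2$ when $s\le28$. Hence
\[
 \bar\Phi<-193741+72\cdot1917+37100+400<0 .
\]
Each of these contradicts \eqref{eq:Phi}.
\end{proof}

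Propositions~\ref{prop:seven} and~\ref{prop:three} together prove
Theorem~\ref{thm:main}.

\appendix
\section{Intermediate values for the quartic inequality}\label{app}
Each row gives the mean over $x$ of one quantity, as an affine function
of $S_3,S_4,Z$. In each block, the first six rows come from
Lemma~\ref{lem:avg}. The next six come from Lemmas~\ref{lem:closure}
and~\ref{lem:norm}, and their sum is the corresponding line of
\eqref{eq:final}. The entries were computed with more digits than are
shown.

\begingroup\small
\begin{longtable}{@{}rlrrrr@{}}
\toprule
$v$&Quantity&$1$&$S_3$&$S_4$&$Z$\\
\midrule\endhead
375&$\{s,s\}_{oo}$&$162375$&$15.882$&$-0.3676$&$0$\\
&$\{s,s\}_{o\ep}$&$-46589$&$-8.435$&$0.8382$&$0$\\
&$\Delta^{(0)}$&$2277659$&$329.585$&$0.4055$&$0$\\
&$\Delta^{(1)}$&$-39538$&$-3.542$&$-0.9245$&$0$\\
&$\Delta^{(2)}$&$42532$&$15.016$&$-0.5947$&$-0.3676$\\
&$\Delta^{(3)}$&$-26485$&$2.340$&$-0.1424$&$0.5147$\\
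\cmidrule{2-6}
&$\|H\|^2-\frac23\Delta^{(4)}$&$416957$&$10.504$&$-0.7228$&$-1.6765$\\
&$2\ip HL$&$-1023609$&$-1.679$&$2.6905$&$-2.9769$\\
&$\|L\|^2$&$912638$&$-50.819$&$0.3607$&$3.3282$\\
&$2\eta\ip Q{H+L}+\eta^2\|Q\|^2$&$-192397$&$9.272$&$-0.8129$&$0.8133$\\
&$-\Theta$&$-130730$&$34.529$&$-1.6705$&$0$\\
&$\frac23(R+\Delta^{(4)})$&$8801$&$6.655$&$-0.4972$&$0.5153$\\
\midrule
441&$\{s,s\}_{oo}$&$225744$&$11.932$&$-0.3580$&$0$\\
&$\{s,s\}_{o\ep}$&$21779$&$-11.078$&$0.7898$&$0$\\
&$\Delta^{(0)}$&$4468797$&$403.870$&$0.3844$&$0$\\
&$\Delta^{(1)}$&$-195854$&$-3.357$&$-0.8481$&$0$\\
&$\Delta^{(2)}$&$100691$&$19.177$&$-0.7525$&$-0.3580$\\
&$\Delta^{(3)}$&$-41857$&$5.345$&$-0.2469$&$0.3693$\\
\cmidrule{2-6}
&$\|H\|^2-\frac23\Delta^{(4)}$&$375002$&$-0.066$&$-0.1663$&$-0.8294$\\
&$2\ip HL$&$-776377$&$-5.765$&$2.0108$&$-2.8084$\\
&$\|L\|^2$&$564259$&$-21.035$&$-0.1778$&$2.3408$\\
&$2\eta\ip Q{H+L}+\eta^2\|Q\|^2$&$-52816$&$0.042$&$-0.3407$&$0.5000$\\
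&$-\Theta$&$-88820$&$16.937$&$-0.7151$&$0$\\
&$\frac23(R+\Delta^{(4)})$&$-48524$&$11.437$&$-0.6461$&$0.7971$\\
\midrule
575&$\{s,s\}_{oo}$&$499105$&$15.714$&$-0.3571$&$0$\\
&$\{s,s\}_{o\ep}$&$53061$&$-13.571$&$0.7857$&$0$\\
&$\Delta^{(0)}$&$10180429$&$527.551$&$0.3827$&$0$\\
&$\Delta^{(1)}$&$-432435$&$-4.541$&$-0.8418$&$0$\\
&$\Delta^{(2)}$&$148370$&$24.796$&$-0.7653$&$-0.3571$\\
&$\Delta^{(3)}$&$-109652$&$7.231$&$-0.2571$&$0.3571$\\
\cmidrule{2-6}
&$\|H\|^2-\frac23\Delta^{(4)}$&$778359$&$-0.183$&$-0.1544$&$-0.8101$\\
&$2\ip HL$&$-1598417$&$-8.798$&$2.0596$&$-2.8579$\\
&$\|L\|^2$&$1087855$&$-21.711$&$-0.2319$&$2.3861$\\
&$2\eta\ip Q{H+L}+\eta^2\|Q\|^2$&$-156138$&$-0.148$&$-0.3384$&$0.5000$\\
&$-\Theta$&$-161082$&$18.444$&$-0.6852$&$0$\\
&$\frac23(R+\Delta^{(4)})$&$-144318$&$14.962$&$-0.6616$&$0.8190$\\
\bottomrule
\end{longtable}
\endgroup

\end{document}
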